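\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{{\bf Anomalous light scattering and its fluctuations\\ in gels with a mobile solvent}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the model of randomly nucleated force dipoles (`micro-collapses') for a gel whose solvent is free to flow. For all wave vectors, lags, collapse profiles and permeabilities, $-\log S(q,\tau)$ lies within fixed numerical factors of one explicit function proportional to $q^{3/2}$. The intermediate $(q\tau)^{5/4}$ regime found by Bouchaud and Pitard for an immobile solvent is therefore absent, and we give the decay that replaces it. We then obtain the probability distribution of the correlation measured in a scattering volume of size $L$. For large $L$ its variance decays as $L^{-2}$ rather than $L^{-3}$, with a peak linear in $q$ when collapses are sudden. The limiting law is not Gaussian and has an exponential tail towards low correlations. For small $L$ and an instantaneous elastic response, the whole distribution is a function of $q\tau L$, so that ballistic scaling holds even for sudden collapses.
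\end{abstract}

\section{Introduction}

Multi-speckle light scattering measures a degree of correlation $c_I$ between two speckle patterns separated by a lag $\tau$. In colloidal gels it shows several unusual features. (i) The mean of $c_I$ decays as $\exp[-(\tau/\tau_r)^\beta]$, with $\beta\simeq 3/2$ and $\tau_r\propto 1/q$ \cite{Cip}. At larger $q$ the exponent $\beta$ falls towards $1$, while $\tau_r\propto 1/q$ persists \cite{DC}. (ii) The dynamics is intermittent. The variance $\chi$ of $c_I$ peaks near $\tau_r$, with a height $\chi^*\propto q^{1.13\pm0.11}$ \cite{DC}. (iii) The distribution of $c_I$ is often skewed, with an exponential tail towards low values \cite{Bissig,CR}. (iv) Distant regions of the sample decorrelate together \cite{PCI}.

The accepted picture is that local collapses act as force dipoles in an elastic medium \cite{Cip}. Bouchaud and Pitard \cite{BP} computed the dynamical structure factor $S(q,\tau)$ for dipoles that appear at random and grow over a time $\theta$. They found that $-\log S$ behaves successively as $(q\tau)^{3/2}$, $(q\tau)^{5/4}$ and $q^{3/2}\tau$. In their model the network has a single modulus and rubs against a solvent at rest. A more refined elasticity was expected to alter only the prefactors \cite{BP,Rev}.

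Later work has treated interacting events numerically \cite{FMB}, and has changed the medium. Swartz and Camley \cite{SC} showed that displacements are exactly $3/2$-stable in an incompressible viscoelastic material, where there is no diffusive mode. Cao and Wolynes \cite{CW} included a propagating viscoelastic front, within an approximation for its shape. For the two-fluid description of a gel, second moments of the displacement are known \cite{LM,Yasuda}. The analytical results for $S$ concern the motion of a single point, and give no information on (ii)--(iv). The fluctuations of $c_I$ have been described by a phenomenological model \cite{DC}, which postulates that each event affects the whole scattering volume and that successive displacements add coherently.

In this paper we let the solvent flow and keep the events independent, as in \cite{BP}. We first bound $S$ from both sides, uniformly in all parameters, and find that the $5/4$ regime disappears. We then derive the full distribution of $c_I$ in large and in small scattering volumes. To our knowledge this had not been done for any model of elastic dipoles. The usual identification $c_I=S^2$ is recovered only for an infinite volume. Counterparts of (ii)--(iv) appear without any correlation between events.

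\section{The model}

The gel is a dilute network with displacement $\vec u$, permeated by an incompressible solvent with velocity $\vec v$ and pressure $\Pi$. We use the standard two-fluid equations \cite{Biot,LM}:
\begin{align}
\gamma(\partial_t\vec u-\vec v)&=G\nabla^2\vec u+(M-G)\vec\nabla(\vec\nabla\cdot\vec u)+P_0\sum_j p_j(t-t_j)\,\vec n_j(\vec n_j\cdot\vec\nabla)\delta(\vec r-\vec r_j),\label{net}\\
\gamma(\partial_t\vec u-\vec v)&=\vec\nabla\Pi,\qquad \vec\nabla\cdot\vec v=0.\label{sol}
\end{align}
Here $G$ and $M$ are the shear and longitudinal moduli and $\gamma$ is the friction coefficient. We set
\[
D=M/\gamma,\qquad v_0=P_0/4\pi G,\qquad \epsilon=G/M\le1 .
\]
The model of \cite{BP} is Eq.~(\ref{net}) alone, with $\vec v=0$ and $M=G$.

Eq.~(\ref{sol}) omits the viscous stress $\eta\nabla^2\vec v$. If it is kept, a transverse mode relaxes at the rate $G/\eta+Gk^2/\gamma$. Setting $\vec v=0$ retains only the second term, which dominates only below the mesh size $(\eta/\gamma)^{1/2}$. Eq.~(\ref{sol}) describes larger lengths, and times beyond $\eta/G$. With the estimates of \cite{BP} this time is about $10$ s, while $\tau_r$ is of the order of an hour.

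The points $(\vec r_j,t_j)$ form a Poisson process of rate $\rho$ per unit volume. The directions $\vec n_j$ and profiles $p_j$ are drawn independently for each event, with $\vec n_j$ isotropic. A profile is any non-decreasing function, possibly random, with $p(t)=0$ for $t<0$ and $p(t)=1$ for $t>\theta$. This includes the linear ramp of \cite{BP}, a sudden step ($\theta=0$) and a staircase. As in \cite{BP}, the dipoles are point-like, the medium is unbounded and thermal noise is left out.

By Eq.~(\ref{sol}) the friction force is a gradient and $\vec v$ is transverse. The transverse part of $\vec u$ therefore follows the dipoles without delay, and only the longitudinal part diffuses. One event produces the displacement $p(t)\vec u_T(\vec x)+\int_0^\infty p(t-s)\vec V(\vec x,s)\,ds$, with Fourier transforms
\begin{equation}
\hat u_T=\frac{4\pi i v_0}{k^2}(\vec k\cdot\vec n)\big[\vec n-\hat k(\hat k\cdot\vec n)\big],\qquad
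\hat V=4\pi i\,\epsilon v_0D\,\vec k\,(\hat k\cdot\vec n)^2e^{-Dk^2s}.\label{four}
\end{equation}
Let $r=|\vec x|$, let $\alpha$ be the angle between $\vec x$ and $\vec n$, and let $P_2=(3\cos^2\alpha-1)/2$. Then
\begin{equation}
\vec u_T=-\frac{v_0P_2}{r^2}\,\hat x,\qquad
\vec V=-\epsilon v_0D\,\vec\nabla(\vec n\cdot\vec\nabla)^2\,\frac{{\rm erf}(r/2\sqrt{Ds})}{r}.\label{real}
\end{equation}
The function ${\rm erf}(|\vec y|/2)/|\vec y|$ is smooth and its third derivatives decay as $|\vec y|^{-4}$. Hence
\begin{equation}
|\vec V(\vec x,s)|\le \frac{C\epsilon v_0D}{(r^2+Ds)^2},\label{Vb}
\end{equation}
where $C$ denotes, from now on, a constant that may change from line to line. The fully relaxed field is
\begin{equation}
\vec u_\infty=\vec u_T+\int_0^\infty\vec V\,ds=-\frac{v_0}{r^2}\big[(1-\epsilon)P_2\,\hat x+\epsilon\cos\alpha\,\vec n\big].\label{uinf}
\end{equation}
By $D=\infty$ we mean the model with the instantaneous response $p(t)\vec u_\infty$.

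Consider an event whose age is $s$ when the first image is taken ($s$ may be negative). Put $\Delta(s)=p(s+\tau)-p(s)$. The event contributes the phase $\phi=\vec q\cdot\delta\vec u=\phi_T+\phi_L$, where
\begin{equation}
\phi_T=\Delta(s)\,\vec q\cdot\vec u_T(\vec x),\qquad \phi_L=\int_0^\infty\Delta(s-s')\,\vec q\cdot\vec V(\vec x,s')\,ds'.\label{phi}
\end{equation}
The total phase $\Phi(\vec r)$ is the sum of these contributions with its mean subtracted (a compensated Poisson integral). This corresponds to a sample with no mean strain. We write $d\nu$ for $\rho\,d^3x\,ds$ combined with the average over $\vec n$ and $p$. The profile will enter through
\begin{equation}
J_a(\tau)=\Big\langle\int\Delta(s)^a\,ds\Big\rangle .
\end{equation}
For every profile $\int\Delta\,ds=\tau$. For a step $J_a=\tau$, and for the ramp
\begin{equation}
J_a=\Big(\frac\tau\theta\Big)^a\Big[\theta-\frac{a-1}{a+1}\tau\Big]\quad(\tau\le\theta),\qquad J_a=\tau-\frac{a-1}{a+1}\theta\quad(\tau\ge\theta).\label{ramp}
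\end{equation}

The structure factor is $S=\langle e^{i\Phi}\rangle$. An experiment does not perform this average. For many speckles collected around one $\vec q$, the Siegert relation at fixed displacement field gives the normalized signal
\begin{equation}
c_I=|Z|^2,\qquad Z=\int d^3y\;w(\vec y)\,e^{i\Phi(L\vec y)},\label{cI}
\end{equation}
which we take as the definition of $c_I$. The shape $w$ of the scattering volume is a bounded probability density with finite first moment. We write $W(\vec R)=\int w(\vec y)w(\vec y+\vec R)\,d^3y$.

\section{The structure factor}

Since $\phi$ is odd in $\vec x$, the characteristic functional of the Poisson process gives
\begin{equation}
F\equiv-\log S=\int(1-\cos\phi)\,d\nu .\label{F}
\end{equation}
We shall compare $F$ with
\begin{equation}
F_0=\rho\,(qv_0)^{3/2}J_{3/2}(\tau).
\end{equation}
All constants in this section are pure numbers.

For $D=\infty$, Eq.~(\ref{F}) is a Holtsmark integral \cite{Chandra}. We have $\int_0^\infty r^2(1-\cos r^{-2})\,dr=\sqrt{2\pi}/3$, and the average of $|\hat q\cdot\vec e\,|^{3/2}$ over unit vectors $\vec e$ is $2/5$. Therefore $F=A(\epsilon)F_0$, with
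\begin{equation}
A(\epsilon)=\frac{2\sqrt{2\pi}}{15}\int d\Omega\,\big|(1-\epsilon)P_2\,\hat x+\epsilon\cos\alpha\,\vec n\big|^{3/2}.\label{A}
\end{equation}
The value $A(1)=16\sqrt{2\pi^3}/75$ is the amplitude of \cite{BP}, and $A(0)\simeq1.136$ is that of \cite{SC}. For any $D$, the phase $\phi_T$ alone would give $F_T=A(0)F_0$.

For finite $D$ the phase does not factorize, and $\phi_L$ could either dominate $\phi_T$ or cancel it. We show that neither happens. Define $h(y)=y^2$ for $|y|\le1$ and $h(y)=2|y|-1$ otherwise. This function is convex, and it bounds both $1-\cos y$ and $|y-\sin y|$. Define also the maximal function
\[
\Delta^*(s)=\sup_{t>0}\frac1t\int_{s-t}^s\Delta(s')\,ds'.
\]
It satisfies $\Delta\le\Delta^*\le1$ almost everywhere. The Hardy--Littlewood inequality \cite{HL} states that $\int(\Delta^*)^{3/2}ds\le3^{3/2}\int\Delta^{3/2}ds$.

We start with the upper bound. The kernel $Dr^2/(r^2+Ds')^2$ is a decreasing probability density on $s'>0$, hence a mixture of uniform densities on intervals $[0,t]$. Its convolution with $\Delta$ is thus at most $\Delta^*$. Eqs.~(\ref{real}), (\ref{Vb}) and (\ref{phi}) then give
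\begin{equation}
|\delta\vec u(\vec x,s)|\le C_0\,v_0\,\Delta^*(s)/r^2 .\label{dom}
\end{equation}
By scaling, $\int h(B/r^2)\,d^3x=CB^{3/2}$, the integral being convergent at both ends. It follows that
\begin{equation}
F\le\int h(\phi)\,d\nu\le C\rho\,(qv_0)^{3/2}\Big\langle\int(\Delta^*)^{3/2}ds\Big\rangle\le C_+F_0 .\label{up}
\end{equation}
The finiteness of $\int h(\phi)\,d\nu$ also guarantees that $\Phi$ is well defined.

For the lower bound, fix $s$ and keep only the region $r>R$, where $R^2=C_0qv_0\Delta^*(s)$. There $|\phi|\le1$, so $1-\cos\phi\ge\phi^2/3$. Averaging over $\vec n$ is equivalent to averaging over the direction of $\vec q$, which turns $\phi^2$ into $q^2|\delta\vec u|^2/3$.

By Eq.~(\ref{real}), the longitudinal part of $\delta\vec u$ is the gradient of a function $a(r)+b(r)P_2$, with $b=O(r^{-3})$ at infinity. With $B=-v_0\Delta(s)$ we thus have
\[
\delta\vec u=a'\,\hat x+\Big(\frac B{r^2}+b'\Big)P_2\,\hat x+\frac br\,\partial_\alpha P_2\;\hat\alpha .
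\]
The three terms are orthogonal on each sphere. Dropping the first one and integrating by parts,
\begin{align*}
\frac5{4\pi}\int_{r>R}|\delta\vec u|^2d^3x&\ge\int_R^\infty\Big[\Big(\frac Br+rb'\Big)^2+6b^2\Big]dr\\
&=\frac{B^2}R-2B\,b(R)+3R\,b(R)^2+\int_R^\infty(rb'+3b)^2dr\;\ge\;\frac{2B^2}{3R}.
\end{align*}
Whatever its history, the diffusing field can thus cancel at most one third of the square integral of the transverse field. Inserting this in Eq.~(\ref{F}) gives
\[
F\ge\frac{8\pi}{135\sqrt{C_0}}\,\rho\,(qv_0)^{3/2}\Big\langle\int\Delta^2(\Delta^*)^{-1/2}ds\Big\rangle .
\]
H\"older's inequality reads $J_{3/2}\le\langle\int\Delta^2(\Delta^*)^{-1/2}\rangle^{3/4}\langle\int(\Delta^*)^{3/2}\rangle^{1/4}$. Together with the maximal inequality, it shows that the last average is at least $J_{3/2}/\sqrt3$. We arrive at our first result:
\begin{equation}
\boxed{\;C_-\,\rho\,(qv_0)^{3/2}J_{3/2}(\tau)\;\le\;-\log S(q,\tau)\;\le\;C_+\,\rho\,(qv_0)^{3/2}J_{3/2}(\tau)\;}\label{res1}
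\end{equation}
The constants $C_\pm>0$ do not depend on $q$, $\tau$, $\rho$, $v_0$, $D$, $\epsilon$ or the profile. There is therefore no $q^{5/4}$ regime, for any choice of parameters.

The amplitude is known exactly on both sides of the crossover. When $D\to\infty$, $\delta\vec u\to\Delta(s)\vec u_\infty$ almost everywhere, and Eq.~(\ref{dom}) allows dominated convergence. Hence $F/F_0\to A(\epsilon)$.

For the other side, note that $\sqrt{2F}$ is the $L^2(\nu)$ norm of $e^{i\phi}-1$. The triangle inequality gives $|\sqrt F-\sqrt{F_T}|\le\sqrt{F_L}$, where $F_L=\int(1-\cos\phi_L)\,d\nu$. Since $\Delta/\tau$ is a probability density, Jensen's inequality and Eq.~(\ref{Vb}) give
\begin{equation}
F_L\le\rho\int_0^\infty ds\int d^3x\;h\Big(\frac{C\epsilon qv_0D\tau}{(r^2+Ds)^2}\Big)=C\rho D^{1/4}(\epsilon qv_0\tau)^{5/4}.
\end{equation}
For the ramp, introduce the times $\tau_q=D\theta^2/qv_0$ and $\tilde\tau_q=qv_0/D$ of \cite{BP}. By Eq.~(\ref{ramp}), $F_L/F_0\le C\delta^{1/4}$ with $\delta=\max(\tau_q/\tau,\tau/\tilde\tau_q)$. Therefore
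\begin{equation}
-\log S=A(0)\,\rho\,(qv_0)^{3/2}J_{3/2}(\tau)\,\big[1+O(\delta^{1/8})\big]\qquad(\tau_q\ll\tau\ll\tilde\tau_q).\label{res1b}
\end{equation}
This is precisely the window in which \cite{BP} obtained $(q\tau)^{5/4}$. That behaviour is correct for an immobile solvent, but here it survives only as a bound on a correction.

The derivation of Eq.~(\ref{res1}) extends to any randomly rotated symmetric dipole tensor with a non-zero traceless part $P'$. One replaces $P_2$ by the harmonic $\hat x\cdot P'\hat x$, and $C_\pm$ then depend on the tensor. Only a perfectly isotropic collapse, for which $\vec u_T=0$, escapes it.

\section{The large volume regime}

We now let $L\to\infty$ with everything else fixed, and $D$ finite. Constants may depend on all parameters except $L$.

We use the multiple Poisson integrals $I_n$, through four standard facts \cite{LP}:
\begin{itemize}
\item Integrals of different orders are orthogonal, and $\langle|I_n(f)|^2\rangle\le n!\,\|f\|^2$, with equality for symmetric $f$. The norm is that of $L^2(\nu^n)$.
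\item For real $f\in L^2\cap L^4$, $I_2(f\otimes f)=I_1(f)^2-I_1(f^2)-\|f\|^2$.
\item For $n\ge2$, the joint cumulant of $I_1(f_1),\dots,I_1(f_n)$ is $\int f_1\cdots f_n\,d\nu$.
\item A square integrable functional equals $\sum_nI_n(f_n)/n!$, where $f_n$ is the mean of its $n$-th difference under the addition of $n$ events.
\end{itemize}
Adding an event multiplies $e^{i\Phi}$ by $e^{i\phi}$. Put $g=e^{i\phi}-1=g_c+ig_s$, and let a superscript $\vec r$ indicate the point at which the phase is observed. Then
\begin{equation}
e^{i\Phi(\vec r)}=S\sum_{n\ge0}\frac1{n!}I_n\big[(g^{\vec r})^{\otimes n}\big].\label{chaos}
\end{equation}
For a function $f$ of one event, define $K_f(\vec R)=\int f^{\vec R}\,\overline{f^{\,0}}\,d\nu$. It is the Fourier transform of $\Sigma_f(\vec k)=\rho\langle\int|\hat f(\vec k,s)|^2ds\rangle$. Eq.~(\ref{chaos}) gives at once, for any $L$,
\begin{equation}
\langle c_I\rangle=S^2\int W(\vec R)\,e^{K_g(L\vec R)}\,d^3R,\qquad |K_g|\le2F.\label{mean}
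\end{equation}

The first step is to find the range of these kernels. Let $H(s)=\int h(\phi)\,d^3x$. It is bounded by Eq.~(\ref{dom}), and $\langle\int H\,ds\rangle$ is finite by Eq.~(\ref{up}). Hence $\langle\int H^2ds\rangle$ is finite. Both $|g_c|$ and $|g_s-\phi|$ are at most $h(\phi)$. It follows that $\Sigma_{g_c}$ and $\Sigma_{g_s-\phi}$ are bounded and that $K_{g_c}$ is integrable. Young's inequality in time and Eq.~(\ref{four}) show that $\Sigma_{\phi_L}$ is bounded as well:
\begin{equation}
\Sigma_{\phi_L}\le\rho\tau^2\Big\langle\int_0^\infty|\vec q\cdot\hat V|^2ds\Big\rangle\le8\pi^2\rho D(\epsilon qv_0\tau)^2.\label{SL}
\end{equation}
The transverse part is not bounded. Using $\langle n_1^2n_2^2\rangle=1/15$, we find $\Sigma_{\phi_T}=\sigma^2\hat{\cal O}$, where
\begin{equation}
\sigma^2=\rho(qv_0)^2J_2(\tau),\qquad\hat{\cal O}(\vec k)=\frac{16\pi^2}{15}\frac{1-(\hat q\cdot\hat k)^2}{k^2},\qquad{\cal O}(\vec R)=\frac{2\pi}{15}\frac{1+(\hat q\cdot\hat R)^2}R.\label{Os}
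\end{equation}
The triangle inequality now gives $\sqrt{\Sigma_{g_s}}=\sigma\sqrt{\hat{\cal O}}+O(1)$. So $\Sigma_{g_s}-\sigma^2\hat{\cal O}=O(1/k)$ at small $k$. Away from $k=0$, $\Sigma_{g_s}$ and $\Sigma_g$ are bounded, and they are integrable since $\|g\|^2=2F$. Consequently $\Sigma_{g_s}-\sigma^2\hat{\cal O}\in L^2$ and $\Sigma_g\in L^{4/3}$. By the Plancherel and Hausdorff--Young theorems,
\begin{equation}
K_{g_s}-\sigma^2{\cal O}\in L^2(\mathbb R^3),\qquad K_g\in L^4(\mathbb R^3).\label{Lp}
\end{equation}

The second step is to truncate Eq.~(\ref{chaos}) after integration against $w$. The terms with $n\ge3$ contribute to $Z/S$ a total variance at most
\[
e^{2F}\int W(\vec R)\,|K_g(L\vec R)|^3d^3R\le e^{2F}\|W\|_4\,\|K_g\|_4^3\,L^{-9/4}.
\]
The terms with $n=1$ or $2$ that contain a factor $g_c$ have a variance at most $C\int W|K_{g_c}(L\vec R)|\,d^3R=O(L^{-3})$. We are left with
\begin{equation}
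\frac ZS=1+iX-\frac Y2+{\cal R},\qquad\langle|{\cal R}|^2\rangle=O(L^{-9/4}),\label{trunc}
\end{equation}
where $X=I_1(\int w\,g_s^{L\vec y}\,d^3y)$ and $Y=I_2(\int w\,g_s^{L\vec y}\otimes g_s^{L\vec y}\,d^3y)$.

The third step is the limit of $X$ and $Y$. The kernel ${\cal O}(\vec y-\vec y\,')$ defines a Hilbert--Schmidt operator on $L^2(w)$, which is positive because $\hat{\cal O}>0$ almost everywhere. Compress it to the functions of zero mean. Let $\lambda_1\ge\lambda_2\ge\dots>0$ be the resulting eigenvalues and $\psi_1,\psi_2,\dots$ real orthonormal eigenfunctions. Complete the basis with $\psi_0=1$, and set
\[
B_j=\sqrt L\int w\,\psi_j\,g_s^{L\vec y}\,d^3y,\qquad X_j=I_1(B_j),\qquad N_{ij}=\int B_iB_j\,d\nu .
\]
Then $\sqrt L\,X=X_0$ and, by Parseval's identity, $LY=\sum_{j\ge0}I_2(B_j\otimes B_j)$.

The numbers $N_{ij}$ are the matrix elements of $LK_{g_s}(L\vec y-L\vec y\,')$. Call $N^\infty_{ij}$ those of $\sigma^2{\cal O}$. By Eq.~(\ref{Lp}),
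\begin{equation}
\sum_{ij}(N_{ij}-N^\infty_{ij})^2\le\frac{\|W\|_\infty}L\,\|K_{g_s}-\sigma^2{\cal O}\|_2^2\longrightarrow0.\label{HS}
\end{equation}
The Cauchy--Schwarz inequality and $g_s^2\le h(\phi)$ give $B_j^2\le\|w\|_\infty H/L^2\le C/L^2$. Every joint cumulant of the $X_j$ of order three or more therefore tends to zero. Any finite set of the $X_j$ converges, with all its moments, to a Gaussian vector of covariance $N^\infty$.

For the same reason $I_1(B_j^2)\to0$ in mean square, so $I_2(B_j\otimes B_j)$ may be replaced by $X_j^2-N_{jj}$. The terms with $j>n$ in $LY$ have variance $2\sum_{i,j>n}N_{ij}^2$. By Eq.~(\ref{HS}) this vanishes when $L\to\infty$ and then $n\to\infty$. Thus $LY$ and $L(X^2-Y)$ converge in law, together with their second moments. In the latter combination $X_0^2$ cancels, and the limit is $\sigma^2Q$ with
\begin{equation}
Q=m-\sum_{j\ge1}\lambda_j(\xi_j^2-1),\qquad m=\int W{\cal O}\,d^3R.\label{Q}
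\end{equation}
The $\xi_j$ are independent standard Gaussian variables.

It remains to take the modulus. Write $Z/S=1+z_1+iz_2$, so that $c_I/S^2-1=2z_1+z_1^2+z_2^2$. Both $z_1$ and $z_2$ are bounded, since $|Z|\le1$. By Eq.~(\ref{trunc}) and the convergence of $LY$, the variables $(Lz_1)^2$ are uniformly integrable and $z_1\to0$ in probability. Hence $L^2\langle z_1^4\rangle\to0$. Next, $|z_2^2-X^2|$ is at most $C|{\cal R}|$ when $|X|\le1$, and at most $C|X|^3$ otherwise, with $\langle X^6\rangle=O(L^{-3})$. So $c_I/S^2-1$ differs from $X^2-Y$ by $o(1/L)$ in root mean square. This proves our second result:
\begin{equation}
\boxed{\;L\Big(\frac{c_I}{S^2}-1\Big)\longrightarrow\rho\,(qv_0)^2J_2(\tau)\;Q\;}\label{res2}
\end{equation}
The convergence holds in law and for the first two moments. In particular
\begin{equation}
\langle c_I\rangle=S^2\Big[1+\frac{m\sigma^2}L+o(L^{-1})\Big],\qquad\chi\equiv{\rm Var}\,c_I=\frac{2S^4\sigma^4}{L^2}\sum_j\lambda_j^2+o(L^{-2}).\label{chi}
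\end{equation}
For $D=\infty$ the proof is the same, with $1-(\hat q\cdot\hat k)^2$ replaced by $1-(1-3\epsilon^2)(\hat q\cdot\hat k)^2$ in $\hat{\cal O}$.

For finite $D$, the law of $Q$ depends only on the shape of the scattering volume and its orientation relative to $\vec q$. It is independent of the material, the profile and the lag. Its generating function is
\[
\log\langle e^{t(Q-m)}\rangle=\sum_j\Big[t\lambda_j-\tfrac12\log(1+2t\lambda_j)\Big],
\]
which is finite exactly when $t>-1/2\lambda_1$. The third cumulant $-8\sum_j\lambda_j^3$ is negative. The lower tail is exponential with rate $1/2\lambda_1$, and the upper tail decays faster than any exponential.

Limits of this type are known for functionals of long-range Gaussian fields \cite{DM}, and for the magnetization of the spin-wave XY model \cite{BHP}, of which $|Z|$ is an analogue. Here the phase is not Gaussian and has infinite variance. The Gaussian field emerges only from the distant events, through Eq.~(\ref{Lp}).

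To find the peak of $\chi$, rewrite its leading term as
\begin{equation}
\chi\simeq2\sum_j\lambda_j^2\;F_0^2e^{-4F}\Big(\frac{J_2}{J_{3/2}}\Big)^2\frac{qv_0}{L^2}.\label{chi2}
\end{equation}
For sudden collapses $J_2=J_{3/2}$. By Eq.~(\ref{res1}), the maximum over $\tau$ of $F_0^2e^{-4F}$ lies between $(2eC_+)^{-2}$ and $(2eC_-)^{-2}$. The peak is thus of order $qv_0/L^2$ for every $D$. In the limits where $F=AF_0$, it is reached exactly when $S^2=1/e$, and
\begin{equation}
\chi^*=\frac{\sum_j\lambda_j^2}{2e^2A^2}\;\frac{qv_0}{L^2}.\label{peak}
\end{equation}
For a slow ramp ($\tau_r\ll\theta$), one has instead $(J_2/J_{3/2})^2\simeq\tau/\theta$, and the order of magnitude of the peak does not depend on $q$.

The motion of the solvent is essential here. In the model of \cite{BP} the whole response diffuses, and its kernel obeys bounds of the form (\ref{Vb}) and (\ref{SL}). Then $\Sigma_g$ is bounded and $K_g\in L^2$, so Eq.~(\ref{mean}) gives $\langle|Z-S|^2\rangle=O(L^{-3})$. At any finite $D$ that model therefore has the ordinary $\chi=O(L^{-3})$.

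\section{The small volume regime}

We turn to a scattering volume much smaller than the distance between the events that are active during the lag. In this section we take $D=\infty$, so that $\phi=\Delta(s)\,\vec q\cdot\vec u_\infty$ and only ages $-\tau\le s\le\theta$ matter.

Separate the events inside and outside a ball of radius $a$ around the origin. For $r<a/2$, all derivatives of the outer contribution to $\Phi$ have bounded variance. By Sobolev's inequality this contribution is almost surely smooth. Its gradient at the origin has variance $O(a^{-3})$.

The inner events are finite in number, and none lies at the origin. Averaged over $\vec n$, $\vec u_\infty$ is the Coulomb field $-\epsilon v_0\hat x/3r^2$. Subtracting the mean of the inner events therefore adds the term $(4\pi/9)\epsilon\rho v_0\tau\,\vec q\cdot\vec r$. Altogether, $\Phi$ is almost surely smooth near the origin.

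We now compute the law of $\vec\nabla\Phi(0)$. For a vector $\vec R$, write $\vec R\cdot\vec\nabla(\hat q\cdot\vec u_\infty)=v_0\,d(\Omega)/r^3$. The function $d$ is linear in $\vec R$. It satisfies $\int d(\Omega)\,d\Omega=0$, by the divergence theorem applied to a spherical shell. With $\gamma_E$ Euler's constant, we have
\[
\int_0^ar^2\big(1-e^{it/r^3}\big)dr=\frac\pi6|t|-\frac{it}3\Big(1-\gamma_E+\log\frac{a^3}{|t|}\Big)+o(1)\qquad(a\to\infty).
\]
We use this with $t=qv_0\Delta(s)\,d(\Omega)$. The terms linear in $d$ vanish on angular integration, and what remains is proportional to $\Delta(s)$. Since $\int\Delta\,ds=\tau$, the profile drops out:
\begin{gather}
\big\langle e^{i\vec R\cdot\vec\nabla\Phi(0)}\big\rangle=e^{-\rho qv_0\tau\,\Psi(\vec R)},\label{cauchy}\\
\Psi(\vec R)=\frac13\Big\langle\int d\Omega\,\Big(\frac\pi2|d|+i\,d\log|d|\Big)\Big\rangle-\frac{4\pi i}9\,\epsilon\,\hat q\cdot\vec R.\nonumber
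\end{gather}
The function $\Psi$ is positively homogeneous of degree one. Its real part is positive for $\vec R\neq0$, because a non-zero field that vanishes at infinity cannot be constant along $\vec R$. Thus $\vec\nabla\Phi(0)=\rho qv_0\tau\,\vec\kappa$, where $\vec\kappa$ is a random vector of Cauchy type with characteristic function $e^{-\Psi}$.

Let $L\to0$ and $q\to\infty$ at fixed $\Lambda=\rho qv_0\tau L$. Since $\Phi/q$ does not depend on $q$, smoothness gives $\Phi(L\vec y)-\Phi(0)\to\Lambda\,\vec\kappa\cdot\vec y$ for every $\vec y$. Dominated convergence in Eq.~(\ref{cI}) yields our third result:
\begin{equation}
\boxed{\;c_I\longrightarrow|\hat w(\Lambda\vec\kappa)|^2,\qquad\langle c_I\rangle\longrightarrow\int W(\vec R)\,e^{-\Lambda\Psi(\vec R)}\,d^3R,\qquad\Lambda=\rho qv_0\tau L\;}\label{res3}
\end{equation}
The convergence of $c_I$ is almost sure, and holds for all moments since $c_I\le1$.

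Two ingredients of this argument are classical. Random defects produce Lorentzian strains \cite{Stoneham}, with a width linear in time when the defects switch independently \cite{KA}. A uniform strain decorrelates speckles through the form factor $\hat w$ \cite{Fuller,Aime}.

Eq.~(\ref{res3}) has three consequences. First, the whole distribution of $c_I$ obeys $q\tau$ scaling, for every profile. Neither slow growth nor coherent addition of successive steps is needed. The initial decay is $1-\Lambda\int W\,{\rm Re}\Psi\,d^3R$, which corresponds to $\beta=1$ with $\tau_r\propto1/\rho qv_0L$. Second, $\chi$ is a non-zero function of $\Lambda$, so $\chi^*$ is a number independent of $q$, $L$ and $\rho$. Third, translating $w$ leaves $|\hat w|$ unchanged. In this limit, disjoint regions at any fixed multiple of $L$ from one another give the same $c_I$.

\section{Summary and comparison with experiments}

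The leading behaviours are collected below. The first two lines hold for any $D$, up to bounded factors, and the last one holds for $D=\infty$.
\begin{center}
\begin{tabular}{lccc}
regime & $-\log\langle c_I\rangle$ & $\tau_r$ & $\chi^*$\\ \hline
large $L$, slow ramp & $(q\tau)^{3/2}$ & $q^{-1}$ & $q^0L^{-2}$\\
large $L$, sudden events & $q^{3/2}\tau$ & $q^{-3/2}$ & $qL^{-2}$\\
small $L$, any profile & $q\tau L$ (initially) & $(qL)^{-1}$ & $q^0L^0$
\end{tabular}
\end{center}
For sudden events the last two lines match at $qv_0\sim L^2$, where one collapse dephases the entire scattering volume. With $v_0\sim3\times10^{-8}$ cm$^3$ \cite{BP} and the largest wave vector of \cite{DC}, $5.5\ \mu$m$^{-1}$, the length $(qv_0)^{1/2}$ is about $0.4$ mm. The cell in \cite{PCI} is $2$ mm thick. The size of the scattering volume should therefore matter in these experiments.

Several results agree with the observations listed in the introduction. Eq.~(\ref{peak}) places the peak of $\chi$ at the relaxation time and makes it linear in $q$, as found in \cite{DC}. Eq.~(\ref{Q}) has the negative skewness and exponential tail reported in \cite{Bissig,CR}, although some of those data come from multiple scattering. Eq.~(\ref{res3}) gives $\beta=1$ together with $\tau_r\propto1/q$, as seen at large $q$ in \cite{DC}. It also gives correlations extending far beyond the observed region, as in \cite{PCI}.

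This is not a complete account of the data. The linear growth of $\chi^*$ and the law $\tau_r\propto1/q$ are observed together, whereas we obtain them in different limits. The experiments probably lie in the crossover, for which we have only the exact mean (\ref{mean}). We have made no fit, and have included neither the walls of the cell nor the usual average over the azimuth of $\vec q$.

The most direct test is to vary $L$ in a given sample. Eq.~(\ref{chi}) predicts $\chi\propto L^{-2}$ in a large volume, and Eq.~(\ref{res3}) predicts $\tau_r\propto1/L$ in a small one.

\section{The effect of aging}

In \cite{BP}, strain-dependent barriers lead to a nucleation rate $\rho(t)=1/\Gamma(t+t_0)$, where $\Gamma$ and $t_0$ are constants. We take this law as given. Inserting $\rho(t_w)$ in the $5/4$ regime, that work obtained $\tau_r\propto t_w^{4/5}$ at age $t_w$. The same substitution in Eq.~(\ref{res1}) leaves only its two other exponents, $2/3$ for slow collapses and $1$ for sudden ones.

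For $D=\infty$ no such approximation is needed. The integrals over space leading to Eqs.~(\ref{A}) and (\ref{cauchy}) are done at fixed $s$, so $\rho J_a$ is simply replaced by $\langle\int\rho(t_w-s)\Delta(s)^ads\rangle$. For sudden collapses we get
\begin{equation}
S=\Big(1+\frac\tau{t_w+t_0}\Big)^{-A(\epsilon)(qv_0)^{3/2}/\Gamma},\qquad\Lambda=\frac{qv_0L}\Gamma\log\Big(1+\frac\tau{t_w+t_0}\Big).
\end{equation}
In a small volume, $\tau_r$ is thus proportional to $(t_w+t_0)/q$ as long as $\tau_r\ll t_w+t_0$. Ballistic scaling and simple aging then hold together. The measured aging exponent is about $0.9$ \cite{Cip}.

\section{Conclusion}

When the solvent can flow, the shear field of a collapse is established at all distances long before the network has drained. This fixes $-\log S$ at the order $q^{3/2}J_{3/2}(\tau)$ for all parameters, and removes the $(q\tau)^{5/4}$ regime.

The same long-range field controls the measured correlation. In a large volume $c_I$ self-averages slowly, with the non-Gaussian law (\ref{Q}) and, for sudden events, a peak variance linear in $q$. In a small volume and for an instantaneous response it does not self-average, and it obeys $q\tau$ scaling for every collapse profile.

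The crossover between these limits, the small volume regime at finite $D$ and the influence of walls remain to be worked out.

\end{document}
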